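\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Density theorems by recurrence]
{Density theorems for converging $p$-adic Galois representations, by recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the two density zero theorems of Bella\"iche, Chenevier, Khare and
Larsen from Poincar\'e recurrence and Strassmann's theorem. We also show that
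their statement on component groups needs a correction.
\end{abstract}

\maketitle

This note gives a short proof of the density theorems of Bella\"iche,
Chenevier, Khare and Larsen \cite{BCKL}. They concern continuous
representations $\rho_n\colon G_F\to\GL_d(\C_p)$ of the absolute Galois group
of a number field $F$, whose traces converge uniformly to the trace of a
representation $\rho$.

The principal one is a Cebotarev theorem (Theorem~\ref{cebotarev} here,
Theorem~3.6 there). Take an algebraic condition on characteristic polynomials
which holds identically on no component of the Zariski closure of $\rho(G_F)$.
Then, once finitely many $\rho_n$ are discarded, the primes whose Frobenius
satisfies the condition in at least one $\rho_n$ have density zero. Its
companion (Theorem~\ref{ram} here, Theorem~3.7 there) says that when $\rho$ and
the $\rho_n$ are irreducible, the primes which ramify in at least one $\rho_n$
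have density zero.

The original proof has two substantial ingredients. One is a uniform bound for
the number of components of the Zariski closure of $\rho_n(G_F)$. It is
obtained from integral models, estimates for roots of unity, Levi
decompositions, finiteness properties of reductive groups and Jordan's theorem.
The other is the estimate of Khare, Larsen and Ramakrishna
\cite[Prop.~2.3]{KLR} for the volume of tubes around a subvariety, which is
proved by noetherian induction.

We use neither. In the first section, compactness provides one open subgroup
$U$ on which all the $\rho_n$ have their eigenvalues close to $1$. In the
second, recurrence shows that an algebraic condition on $\rho_n$ holds either
everywhere or almost nowhere on a coset of $U$. So to see that it defines a
null set, it is enough to test \emph{one element in each coset}. These finitely
many tests pass from $\rho$ to $\rho_n$ by continuity, and the density theorems
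follow in the third section.

A third statement, Proposition~3.8, is listed among the main results of
\cite{BCKL}. It asserts that if $\rho$ is irreducible, the component group for
$\rho_n$ is a quotient of that for $\rho$ when $n$ is large. This is false as
stated. Section~\ref{components}, on which nothing else depends, gives a
substitute and a counterexample. All our references are to the arXiv text of
June 2004, which we have not compared with the journal version. Its results on
physical convergence are not needed for the density theorems, and we do not
discuss them.

For a single representation, the Cebotarev theorem is due to Serre \cite{Se}
and the ramification theorem to Khare and Rajan \cite{KR}; both were extended
to $\C_p$ in \cite{KLR}. Residually irreducible sequences were treated by Khare
\cite{Kh}, and over larger rings by Aniruddha and Saha \cite{AS}. Our
Corollary~\ref{null} is known: see \cite[Prop.~2.3]{KLR}, and
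\cite[Lemma~1.1]{KS} for a proof by induction on dimension. Interpolating the
powers of a matrix $p$-adically is Skolem's method, and obtaining algebraic
invariance from recurrence is familiar from the Borel density theorem
\cite{Da}. The passage to eigenvalues near $1$ comes from Grothendieck's
monodromy theorem \cite[Appendix]{ST}, and is applied to inertia groups in
\cite[Prop.~3.2]{BCKL}. The detection of ramification by Frobenius eigenvalues
follows \cite{KR,KLR}. The idea of regarding the sequence as a single object is
that of \cite{BCKL}. What we add is the recurrence proof of
Proposition~\ref{dichotomy}, and its use with a subgroup independent of $n$.

\section{Families of representations}

\subsection{The point at infinity}

Let $\Gamma=G_F$, with Haar measure $\mu$ of total mass $1$. All
representations are continuous, and varieties over $\C_p$ are identified with
their sets of $\C_p$-points.

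Let $\Nb=\{1,2,\dots\}\cup\{\infty\}$ be the one-point compactification of the
positive integers. By a \emph{family} we mean a collection of representations
$\rho_n\colon\Gamma\to\GL_d(\C_p)$, $n\in\Nb$, such that
$(n,g)\mapsto\tr\rho_n(g)$ is continuous on $\Nb\times\Gamma$. If $\tr\rho_n$
converges uniformly to $\tr\rho$, we obtain a family by putting
$\rho_\infty=\rho$. This is the setting of \cite[\S3]{BCKL}, where $\rho$ is
the semisimple representation attached to the limit of the traces. We write
$G_n$ for the Zariski closure of $\rho_n(\Gamma)$, and $G=G_\infty$.

By Newton's identities, the coefficients of the characteristic polynomial of
$\rho_n(g)$ are polynomials over $\Q$ in the $\tr\rho_n(g^k)$, $1\le k\le d$.
In a family they are therefore continuous functions of $(n,g)$.

As in \cite{BCKL}, a closed subvariety of $\GL_d$ is \emph{characteristic} if
it is the common zero set of conjugation-invariant regular functions.

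\begin{lemma}\label{compact}
Let $(\rho_n)$ be a family and $X$ a characteristic subvariety. Then
$E=\{(n,g)\mid\rho_n(g)\in X\}$ is closed in $\Nb\times\Gamma$. For every
$N\ge0$, the subset $\bigcup_{N<n\le\infty}\rho_n^{-1}(X)$ of $\Gamma$ is
closed and stable under conjugation.
\end{lemma}

\begin{proof}
An invariant regular function on $\GL_d$ is a polynomial in $\det^{-1}$ and the
coefficients of the characteristic polynomial, so $E$ is closed. The union is
the projection of the compact set $E\cap\{n>N\}$, and it is stable under
conjugation because $X$ is.
\end{proof}

\subsection{Eigenvalues close to $1$}

Call $x\in\GL_d(\C_p)$ \emph{small} if the characteristic polynomial of
$y=(x-1)/p^2$ has coefficients in the ring of integers $\OO_p$ of $\C_p$. The
powers of $y$ are then bounded, by the Cayley--Hamilton theorem. For the norm
$v\mapsto\sup_{k\ge0}\|y^kv\|$ on $\C_p^d$, the operator $x-1$ has norm at most
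$|p|^2<|p|^{1/(p-1)}$. Hence the logarithm and exponential series converge and
satisfy the usual identities:
\begin{equation}\label{power}
\log(x^j)=j\log x,\qquad x^j=\exp(j\log x)\qquad(j\in\Z).
\end{equation}
Moreover, the entries of $\exp(t\log x)$ lie in the ring
$\C_p\langle t\rangle$ of power series whose coefficients tend to $0$.

\begin{lemma}\label{U}
For any family $(\rho_n)$ there is an open normal subgroup $U$ of $\Gamma$ such
that $\rho_n(u)$ is small for all $u\in U$ and all $n\in\Nb$.
\end{lemma}

\begin{proof}
Since $\OO_p$ is open in $\C_p$, the pairs $(n,g)$ with $\rho_n(g)$ small form
an open set. It contains $\Nb\times\{1\}$, and $\Nb$ is compact, so it contains
$\Nb\times U$ for some open normal subgroup $U$.
\end{proof}

\section{Preimages of subvarieties}

We use two classical theorems. \emph{Poincar\'e recurrence}
\cite[Th.~1.4]{Wa}: if $T$ preserves a probability measure and $Z$ is
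measurable, then almost every $z\in Z$ has $T^jz\in Z$ for infinitely many
$j\ge1$. \emph{Strassmann's theorem} \cite[Ch.~4]{Ca}: a non-zero element of
$\C_p\langle t\rangle$ has finitely many zeros in $\OO_p$.

\begin{prop}\label{dichotomy}
Let $r\colon\Gamma\to\GL_d(\C_p)$ be a representation, and $U$ an open subgroup
such that $r(u)$ is small for all $u\in U$. Let $X\subset\GL_d$ be a closed
subvariety and $Z=r^{-1}(X)$. If $g\notin Z$, then $\mu(Z\cap gU)=0$.
\end{prop}

\begin{proof}
Fix $u\in U$. By recurrence, almost every $z\in Z$ has $zu^j\in Z$ for
infinitely many $j\ge1$. Take such a $z$, and a polynomial $f$ in the matrix
entries which vanishes on $X$. By \eqref{power}, the series
$$f\bigl(r(z)\exp(t\log r(u))\bigr)\in\C_p\langle t\rangle$$
vanishes at all these $j$, so it is zero by Strassmann's theorem. Setting $t=1$
and letting $f$ vary, we get $zu\in Z$.

Now $O=gU\setminus Z$ is open and non-empty. We have just shown that
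$Z\cap Ou^{-1}$ is null for every $u\in U$. By compactness, finitely many of
the sets $Ou^{-1}$ cover $gU$.
\end{proof}

\begin{cor}\label{null}
Let $r$ be a representation, and $X$ a closed subvariety containing no
component of the Zariski closure $H$ of $r(\Gamma)$. Then $r^{-1}(X)$ is null.
\end{cor}

\begin{proof}
Take $U$ from Lemma~\ref{U}, applied to the constant family $r$. The Zariski
closure of $r(U)$ has finite index in $H$, so it contains $H^\circ$. Thus the
closure of each $r(gU)$ contains a component of $H$, and every coset $gU$ has
an element outside $r^{-1}(X)$. Apply Proposition~\ref{dichotomy}.
\end{proof}

\section{Densities of primes}

A \emph{Frobenius element} at a prime $q$ of $F$ is any element of any
decomposition group at $q$ which induces the $\|q\|$th power map on the residue
field. We allow all of them, so there is no ambiguity to resolve at ramified
primes. Density means natural density; a set of density zero also has Dirichlet
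density zero.

\subsection{Frobenius elements in a subvariety}

We need the classical Cebotarev theorem in the following standard form.

\begin{lemma}\label{classical}
Let $Y\subset\Gamma$ be closed, null and stable under conjugation. The primes
having a Frobenius element in $Y$ have density zero.
\end{lemma}

\begin{proof}
Let $V$ be an open normal subgroup. The Cebotarev theorem for the finite group
$\Gamma/V$ bounds the upper density by $\mu(YV)$. As $V$ shrinks to $\{1\}$,
the sets $YV$ decrease to the closed set $Y$, so $\mu(YV)\to0$.
\end{proof}

\begin{theorem}\label{cebotarev}
Let $\rho_n,\rho\colon G_F\to\GL_d(\C_p)$ be representations with
$\tr\rho_n\to\tr\rho$ uniformly. Let $X$ be a characteristic subvariety whose
intersection with each component of the Zariski closure $G$ of $\rho(G_F)$ has
positive codimension in that component. Then there exists $N$ such that
$$\{q\mid\rho_n(\sigma)\in X\text{ for some $n>N$ and some Frobenius element
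$\sigma$ at $q$}\}$$
has density zero.
\end{theorem}

\begin{proof}
Put $Z_n=\rho_n^{-1}(X)$ for $n\in\Nb$, and take $U$ from Lemma~\ref{U}. By
Corollary~\ref{null}, $Z_\infty$ is null, so we can choose representatives
$g_1,\dots,g_m$ of $\Gamma/U$ outside $Z_\infty$. Since the set $E$ of
Lemma~\ref{compact} is closed, there exists $N$ such that $g_1,\dots,g_m$ lie
outside $Z_n$ for all $n>N$. By Proposition~\ref{dichotomy}, these $Z_n$ are
null. The countable union $\bigcup_{N<n\le\infty}Z_n$ is therefore null. It is
closed and stable under conjugation by Lemma~\ref{compact}, and
Lemma~\ref{classical} finishes the proof.
\end{proof}

\subsection{Ramified primes}

Let $\vep$ be the $p$-adic cyclotomic character, and let $\Ad$ denote the
conjugation action of $\GL_d$ on $d\times d$ matrices. Given a family
$(\rho_n)$, put
$$\theta_n=\vep^{-1}\otimes\Ad\rho_n,\qquad
X_1=\{x\in\GL_{d^2}\mid\det(x-1)=0\}.$$
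The subvariety $X_1$ is characteristic, and $(\theta_n)$ is a family because
$$\tr\theta_n(g)=\vep(g)^{-1}\tr\rho_n(g)\tr\rho_n(g^{-1}).$$

\begin{lemma}\label{inertia}
There is a finite set $S$ of primes, independent of $n$, such that if $\rho_n$
is ramified at $q\notin S$, then $\theta_n(\sigma)\in X_1$ for every Frobenius
element $\sigma$ at $q$.
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{U}. Let $S$ consist of the primes which divide $p$ or
ramify in the fixed field of $U$. Let $\sigma$ be a Frobenius element at
$q\notin S$, and $I\subset U$ the corresponding inertia group. By
\eqref{power}, $x^{p^k}\to1$ for each $x\in\rho_n(I)$, so the profinite group
$\rho_n(I)$ is pro-$p$. As $q\nmid p$, it is a quotient of tame inertia, whence
$$\rho_n(\sigma)\,x\,\rho_n(\sigma)^{-1}=x^{\|q\|}\qquad(x\in\rho_n(I)).$$
Taking logarithms and using $\vep(\sigma)=\|q\|$, we see that
$\theta_n(\sigma)$ fixes $\log x$. If $\rho_n$ is ramified at $q$ we can choose
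$x\ne1$, and then $\log x\ne0$ by \eqref{power}.
\end{proof}

\begin{lemma}\label{scalars}
If $\rho_n$ is irreducible, then $\theta_n^{-1}(X_1)$ is null.
\end{lemma}

\begin{proof}
It suffices to show that the Zariski closure of $\theta_n(\Gamma)$ contains all
non-zero scalars. Indeed, each of its components is then stable under scalars,
whereas for given $x$ only finitely many multiples $tx$ lie in $X_1$; so
Corollary~\ref{null} applies.

Let $H\subset\GL_d\times\GL_1$ be the Zariski closure of the image of
$\rho_n\oplus\vep$, and $\chi$ its second projection. Since $H$ has a faithful
semisimple representation, $H^\circ$ is reductive, hence is the product of its
centre $C$ and its derived group \cite[14.2]{Bo}. As $\vep$ has infinite image,
$\chi(C)=\chi(H^\circ)=\C_p^\times$. The group $H/H^\circ$, of order $m$ say,
acts on $C$ by conjugation. For $c\in C$, the product of the $m$ transforms of
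$c$ is central in $H$. By Schur's lemma it equals $(\lambda,\chi(c)^m)$ with
$\lambda$ scalar. The homomorphism $(x,t)\mapsto t^{-1}\Ad x$ maps $H$ into the
Zariski closure of $\theta_n(\Gamma)$, and it sends this element to the scalar
$\chi(c)^{-m}$, which is arbitrary in $\C_p^\times$.
\end{proof}

\begin{theorem}\label{ram}
Let $\rho_n,\rho\colon G_F\to\GL_d(\C_p)$ be irreducible representations with
$\tr\rho_n\to\tr\rho$ uniformly. The primes at which at least one $\rho_n$ is
ramified have density zero.
\end{theorem}

\begin{proof}
The set $Y=\bigcup_{n\in\Nb}\theta_n^{-1}(X_1)$ is null by Lemma~\ref{scalars},
and it is closed and stable under conjugation by Lemma~\ref{compact}. By
Lemma~\ref{inertia}, all but finitely many of the primes in question have their
Frobenius elements in $Y$. Apply Lemma~\ref{classical}.
\end{proof}

\subsection{Groups of components}\label{components}

For $n\in\Nb$, let $K_n$ be the fixed field of $\rho_n^{-1}(G_n^\circ)$, so
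that $\Gal(K_n/F)=\pi_0(G_n)$. When $\rho$ is irreducible and $n$ is large,
\cite[Th.~2.5]{BCKL} asserts that $\pi_0(G_n)$ is a quotient of $\pi_0(G)$, and
\cite[Prop.~3.8]{BCKL} that $K_n\subset K_\infty$. The distribution of
Frobenius elements in all these groups is then read off from
$\Gal(K_\infty/F)$. This becomes correct, for all $n$ and without
irreducibility, if $K_\infty$ is replaced by a larger field.

\begin{prop}\label{pi0}
For any family there is a finite Galois extension $L/F$ containing every $K_n$.
In particular $|\pi_0(G_n)|$ is bounded. Given $J\subset\Nb$ and conjugacy
classes $C_n\subset\pi_0(G_n)$ for $n\in J$, the primes whose Frobenius lies in
$C_n$ for all $n\in J$ have density $|C|/[L:F]$, where $C$ is the set of
elements of $\Gal(L/F)$ which map into all these $C_n$.
\end{prop}

\begin{proof}
Let $L$ be the fixed field of the group $U$ of Lemma~\ref{U}. The open subgroup
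$\rho_n^{-1}(G_n^\circ)$ meets $U$ in a set of positive measure, so it contains
$U$ by Proposition~\ref{dichotomy}. Thus $K_n\subset L$. The last assertion is
the Cebotarev theorem for $L/F$.
\end{proof}

This recovers the bound of \cite[Th.~2.4]{BCKL}. The next example shows that
the larger field is necessary.

\begin{prop}
For every $p$ there is a family of irreducible representations
$\rho_n\colon G_\Q\to\GL_6(\C_p)$ such that $K_n\supsetneq K_\infty$ for all
finite $n$.
\end{prop}

\begin{proof}
Let $M$ be the splitting field of $x^3-2$, and $W=\Gal(M/\Q)\cong S_3$. The
algebra $\Q[W]\cong\Q\times\Q\times\mathrm{M}_2(\Q)$ acts in the obvious way on
$V=\Q\oplus\Q\oplus\Q^2$. By class field theory, the space of continuous
homomorphisms $G_M\to\Q_p$ is dual, as a $W$-module, to the cokernel of the
logarithm map $\OO_M^\times\otimes\Q_p\to M\otimes\Q_p$. The target is the
regular representation. By Dirichlet's unit theorem, the source is the
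irreducible representation of dimension $2$. So this space of homomorphisms
contains a copy of $V\otimes\Q_p$. We scale the embedding so that the four
standard basis vectors take values in $p^2\Z_p$. For $a\in\Z_p$, let
$$v_a=(1,1,(1,a))\colon G_M\to p^2\Z_p.$$
The annihilator of $v_a$ in $\Z[W]$ is zero if and only if $a\notin\Q$.

Choose a rational prime which splits completely in $M$, and $\alpha\in M$ of
valuation $1$ at one prime above it and $0$ at the other five. Let $\eta$ be
the quadratic character of $G_M$ attached to $M(\sqrt\alpha)$. Write the action
of $\Z[W]$ on characters exponentially. The conjugates of $\alpha$ are
independent modulo squares, so $\eta^m=1$ if and only if $m\in2\Z[W]$. Put
$$\chi_a=\eta\exp(v_a),\qquad r_a=\Ind_{G_M}^{G_\Q}\chi_a.$$
Since $-1\notin1+p^2\Z_p$, we have, for $m\in\Z[W]$,
\begin{equation}\label{relations}
\chi_a^m=1\iff m\in2\Z[W]\ \text{ and }\ mv_a=0.
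\end{equation}
In particular the six conjugates of $\chi_a$ are distinct, so $r_a$ is
irreducible. In the usual basis, $G_M$ is the preimage under $r_a$ of the
diagonal torus $T$, and the diagonal entries are these conjugates. We identify
the character group of $T$ with $\Z[W]$ accordingly. Let $T_a\subset T$ be the
Zariski closure of $r_a(G_M)$. The closure of $r_a(G_\Q)$ has identity
component $T_a^\circ$.

If $a\notin\Q$, then by \eqref{relations} no non-trivial character of $T$ kills
$T_a$. Hence $T_a=T$ and $r_a^{-1}(T_a^\circ)=G_M$. If $a\in\Z$, there is a
non-zero $m$ with $mv_a=0$, and after dividing by a power of $2$ we may assume
$m\notin2\Z[W]$. Then $\chi_a^m=\eta^m$ has order $2$, so the character $m$
maps $T_a$ onto $\{\pm1\}$. Hence $T_a$ is disconnected and
$r_a^{-1}(T_a^\circ)\subsetneq G_M$.

Finally, choose integers $a_n$ converging to some $a\in\Z_p\setminus\Q$. Then
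$\chi_{a_n}\to\chi_a$ uniformly, so $\rho_n=r_{a_n}$ and $\rho_\infty=r_a$ form
the required family.
\end{proof}

\noindent{\bf Remarks:}

1. The proof of \cite[Th.~2.5]{BCKL} assumes that an element of
$G_n\setminus G_n^\circ$ which preserves every $G_n^\circ$-isotypic subspace
acts on one of them by an operator outside the image of $G_n^\circ$. In the
example these subspaces are the six coordinate lines, and $G_n^\circ$ induces
every non-zero scalar on each, so the elements of
$T_{a_n}\setminus T_{a_n}^\circ$ violate this assumption. The proofs of
\cite[Th.~3.6 and 3.7]{BCKL} do not use that theorem.

2. The proof of Theorem~\ref{cebotarev} says which $N$ will do: any $N$ such
that $\rho_n(g_i)\notin X$ for $n>N$ and for the finitely many test elements
$g_1,\dots,g_m$.

\begin{thebibliography}{BCKL}

\bibitem[AS]{AS} S.~Aniruddha and J.~P.~Saha, \emph{On some local properties of
sequences of big Galois representations}, arXiv:2112.13051.

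\bibitem[BCKL]{BCKL} J.~Bella\"iche, G.~Chenevier, C.~Khare and M.~Larsen,
\emph{Converging sequences of $p$-adic Galois representations and density
theorems}, arXiv:math/0406102; Int. Math. Res. Not. (2005), no.~59, 3691--3720.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate
Texts in Math. 126, Springer, 1991.

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{Local fields}, Cambridge University
Press, 1986.

\bibitem[Da]{Da} S.~G.~Dani, \emph{A simple proof of Borel's density theorem},
Math. Z. 174 (1980), 81--94.

\bibitem[Kh]{Kh} C.~Khare, \emph{Limits of residually irreducible $p$-adic
Galois representations}, Proc. Amer. Math. Soc. 131 (2003), 1999--2006.

\bibitem[KLR]{KLR} C.~Khare, M.~Larsen and R.~Ramakrishna,
\emph{Transcendental $\ell$-adic Galois representations}, Math. Res. Lett. 12
(2005), 685--699; arXiv:math/0404254.

\bibitem[KR]{KR} C.~Khare and C.~S.~Rajan, \emph{The density of ramified primes
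in semisimple $p$-adic Galois representations}, Int. Math. Res. Not. (2001),
no.~12, 601--607.

\bibitem[KS]{KS} A.~Kret and S.~W.~Shin, \emph{Galois representations for even
general special orthogonal groups}, arXiv:2010.08408.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Wa]{Wa} P.~Walters, \emph{An introduction to ergodic theory}, Graduate
Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
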